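# Two supporting planes: a short proof of Chen's theorem on nonsymmetric matrix inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-B. Chen proved a quantitative comparison between the free energy of rank-one nonsymmetric matrix inference and the Hopf formula for $\partial_tf=\partial_1f\,\partial_2f$. We give a short, self-contained proof. Both functions are convex, and adding two supporting-plane inequalities compares them pointwise at every finite size. The lower bound on the free energy needs no concentration. The upper bound involves only the covariance of the two overlaps at the point considered. We also improve Chen's error term $K^{2/3}$ to $K\log(1/K)$.

## 1. Statement and background

Let $\mathbb R_+=[0,\infty)$, and let $m=m(n)$ satisfy $m/n\to\alpha\in(0,\infty)$. Put $N=\sqrt{mn}$ and $c=\sup_n\max(m,n)/N$. Constants $C$ depend only on $c$.

Let $X\in\mathbb R^m$ and $Y\in\mathbb R^n$ be independent, with $|X|\le\sqrt m$, $|Y|\le\sqrt n$ and joint law $P_n$. Let $W\in\mathbb R^{m\times n}$, $U\in\mathbb R^m$, $V\in\mathbb R^n$ be standard Gaussian, independent of each other and of $(X,Y)$. For $(t,h)\in\mathbb R_+\times\mathbb R_+^2$, set

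$$
\begin{aligned}
H(x,y)={}&\sqrt{\tfrac{2t}N}\,x\cdot Wy+\tfrac{2t}N(x\cdot X)(y\cdot Y)-\tfrac tN|x|^2|y|^2\\
&+\sqrt{2h_1}\,U\cdot x+2h_1X\cdot x-h_1|x|^2+\sqrt{2h_2}\,V\cdot y+2h_2Y\cdot y-h_2|y|^2,
\end{aligned}
$$

$$F_n(t,h)=\frac1N\log\int e^H\,dP_n,\qquad \bar F_n=\mathbb EF_n .$$

Assume that $\bar F_n(0,\cdot)\to\psi$ pointwise. Suppressing the dependence on $n$, define

$$K_M=\Big(\mathbb E\sup_{[0,M]^3}|F_n-\bar F_n|^2\Big)^{1/2},\qquad L_M=\sup_{[0,M]^2}|\bar F_n(0,\cdot)-\psi| .$$

Draw $(x,y)$ from the Gibbs measure, which is proportional to $e^HdP_n$. We write $\langle A\rangle$ and $\langle A;B\rangle$ for the Gibbs mean and covariance. The symbols $\mathbb E$, $\operatorname{Var}$, $\operatorname{Cov}$ and $\|\cdot\|_2$ refer to all the randomness, including $(x,y)$. The overlaps are

$$R_1=x\cdot X/N,\qquad R_2=y\cdot Y/N,\qquad |R_i|\le c .$$

Write $\partial_i=\partial_{h_i}$. As in [C, Definition 4.1], a *weak solution* of

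$$\partial_tf=\partial_1f\,\partial_2f,\qquad f(0,\cdot)=\psi \tag{1}$$

is a Lipschitz function on $\mathbb R_+^3$ that has this initial value, solves the equation almost everywhere, is nondecreasing in $h$, and satisfies

$$f(t,h+\lambda e_i+\lambda e_j)+f(t,h)\ge f(t,h+\lambda e_i)+f(t,h+\lambda e_j) \tag{2}$$

for all $(t,h)$, all $\lambda\ge0$ and all $i,j\in\{1,2\}$.

**Theorem.**

**(i)** *Problem (1) has a unique weak solution, given by the Hopf formula*

$$f(t,h)=\sup_{z\in\mathbb R_+^2}\inf_{k\in\mathbb R_+^2}\{z\cdot(h-k)+\psi(k)+tz_1z_2\}. \tag{3}$$

**(ii)** *For all $n$, all $M\ge1$ and all $(t,h)\in[0,M]^3$,*

$$-L_{(1+c)M}\le \bar F_n(t,h)-f(t,h)\le L_{(1+c)M}+t\operatorname{Cov}(R_1,R_2).$$

**(iii)** *Let $\varepsilon_M=n^{-1}+K_M+K_M\log_+(1/K_M)$, where the last term is $0$ if $K_M=0$. For all $n$ and all $M\ge1$,*

$$\sup_{t\in[0,M]}\int_{[0,M]^2}|\bar F_n(t,h)-f(t,h)|\,dh\le M^2\big(L_{(1+c)M}+C\varepsilon_M\big).$$

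Chen's main theorem [C, Theorem 2.1] consists of (i) and of the bound in (iii) with right-hand side $CM^2(L_{CM}+n^{-1}+K_{CM}^{2/3}+K_{CM})$. It follows from ours, because $K\log_+(1/K)\le3K^{2/3}$ and $K_M,L_M$ are nondecreasing in $M$.

### Previous proofs

Miolane [Mi] identified the limit for i.i.d. priors. Three other methods have been used since.

- **Adaptive interpolation** [BM, BMM, R] constructs interpolation paths by solving differential equations. It then controls their dependence on the initial point, in order to obtain overlap concentration along them. Reeves [R] treats a more general model and obtains the rate $n^{-1/5}$ for independent bounded rows.
- **Weak solutions.** Following Mourrat [Mo], Chen [C] verifies that (3) is a weak solution and proves an $L^1$ stability estimate for approximate solutions. Chen and Xia [CX] extend this to tensors, with weaker exponents. Chen's is the only proof I know of his full statement.
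- **Convex selection.** Chen, Mourrat and Xia [CMX] use the joint convexity of $\bar F_n$ to show that subsequential limits are viscosity solutions; see also [DM]. They then apply the comparison principle and the Hopf representation. Their theorem covers all finite-rank tensor models, but assumes $\psi\in C^1$ and gives no rate.

### What is new

The main new step is Lemma 1, whose proof is a few lines of algebra. It takes the place of the adaptive paths, the stability estimate for approximate solutions, and the viscosity theory. That convexity selects the right solution is the insight of [CMX]. We apply convexity before taking any limit, so no smoothness of $\psi$ is needed. To my knowledge, the pointwise bound (ii) and the error term in (iii) are also new.

Parts (ii) and (iii) use no theory of differential equations and do not depend on (i). For overlap concentration we keep the strategy of [Mo, C], but a symmetry of the noise replaces the multi-replica calculations. Part (i) uses classical envelope, lattice and $L^1$ arguments [H, T, E]. It needs neither the mollification nor the biconjugation and semigroup lemmas of [C].

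Only textbook facts are used without proof.

## 2. Two planes

A function $u:\mathbb R_+^3\to\mathbb R$ has a *supporting plane of slope* $(\tau,z)$ at $(t,h)$ if

$$u(t',h')\ge u(t,h)+\tau(t'-t)+z\cdot(h'-h)\qquad\text{for all }(t',h')\in\mathbb R_+^3 .$$

**Lemma 1.** *Let $u,v:\mathbb R_+^3\to\mathbb R$, and fix $(t,h)$. Suppose that:*

*(a) at $(t,h)$, the function $u$ has a supporting plane of slope $(z_1z_2+r,\,z)$, with $z\in[0,c]^2$ and $r\in\mathbb R$;*

*(b) at every $(0,k)$, the function $v$ has a supporting plane of slope $(p_1p_2,\,p)$, where $p=p(k)\in[0,c]^2$ and $p_2$ depends only on $k_2$.*

*Then, for some $k\in h+[0,ct]^2$,*

$$(u-v)(t,h)\le(u-v)(0,k)+tr .$$

*Proof.* For any $k$, the two planes give

$$
\begin{aligned}
u(t,h)-u(0,k)&\le tz_1z_2-z\cdot(k-h)+tr,\\
v(t,h)-v(0,k)&\ge tp_1p_2-p\cdot(k-h).
\end{aligned}
$$

Choose $k_2=h_2+tz_1$. This determines $p_2$, and we choose $k_1=h_1+tp_2$. The right-hand sides become $-tz_1p_2+tr$ and $-tz_1p_2$. Subtract. ∎

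We now check that both $\bar F_n$ and $f$ satisfy (a) and (b).

## 3. The planes of the free energy

The computation is clearest for a general Gaussian channel. Let $S\in\mathbb R^d$ be bounded with law $P$, and let $\xi$ be an independent standard Gaussian vector. For $\lambda\in\mathbb R_+^d$, put $s_i=\sqrt{2\lambda_i}$ and observe $O_i=s_iS_i+\xi_i$. By Bayes' rule, the law of $S$ given $O$ is proportional to $e^HdP$, where

$$H(\sigma)=\sum_i\big(s_i\xi_i\sigma_i+2\lambda_iS_i\sigma_i-\lambda_i\sigma_i^2\big).$$

Draw $\sigma$ from this law, and let $\tilde\xi_i=O_i-s_i\sigma_i$ be the corresponding noise. Given $O$, the vectors $S$ and $\sigma$ are i.i.d. This gives the Nishimori symmetry in the following form:

$$\text{the pairs }(S,\xi)\text{ and }(\sigma,\tilde\xi)\text{ are exchangeable.} \tag{4}$$

For $\lambda_i>0$, we also have

$$\partial_{\lambda_i}H=\xi_i\sigma_i/s_i+2S_i\sigma_i-\sigma_i^2=S_i\sigma_i+\tilde\xi_i\sigma_i/s_i . \tag{5}$$

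The next lemma is known [GSV, PP]. We include a proof.

**Lemma 2.** *At every $\lambda\in\mathbb R_+^d$, the function $\Phi(\lambda)=\mathbb E\log\int e^HdP$ has a supporting plane whose slope has coordinates $\mathbb E[S_i\sigma_i]=\mathbb E[\langle\sigma_i\rangle^2]$.*

*Proof.* Work first in $(0,\infty)^d$, where the boundedness of $S$ justifies differentiation under the expectation. By (4), $\mathbb E[\tilde\xi_i\sigma_i]=\mathbb E[\xi_iS_i]=0$. So (5) and conditioning on $O$ give

$$\partial_{\lambda_i}\Phi=\mathbb E[S_i\langle\sigma_i\rangle]=\mathbb E[\langle\sigma_i\rangle^2].$$

Hence $\partial_{\lambda_j}\partial_{\lambda_i}\Phi=\mathbb E[S_i\langle\sigma_i;\partial_{\lambda_j}H\rangle]$. Insert the first expression in (5) and integrate by parts in $\xi_j$, using

$$s_j^{-1}\partial_{\xi_j}\langle\sigma_i;\sigma_j\rangle=\langle\sigma_i;\sigma_j^2\rangle-2\langle\sigma_j\rangle\langle\sigma_i;\sigma_j\rangle .$$

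The terms containing $\sigma_j^2$ cancel. Conditioning on $O$ again, we get

$$\partial_{\lambda_j}\partial_{\lambda_i}\Phi=2\,\mathbb E\big[S_i(S_j-\langle\sigma_j\rangle)\langle\sigma_i;\sigma_j\rangle\big]=2\,\mathbb E\big[\langle\sigma_i;\sigma_j\rangle^2\big]. \tag{6}$$

The entrywise square of a covariance matrix is positive semidefinite, by the Schur product theorem. So $\Phi$ is convex and lies above its tangent planes. This inequality extends to $\mathbb R_+^d$, since $\Phi$ and $\mathbb E[\langle\sigma_i\rangle^2]$ are continuous there. ∎

Our model is the case $S=(XY^{\mathsf T}/\sqrt N,\,X,\,Y)$, with $\lambda_i$ equal to $t,h_1,h_2$ on the three blocks and $\Phi=N\bar F_n$. Thus $\bar F_n$ is convex, and at every point it has a supporting plane of slope

$$\big(\mathbb E[R_1R_2],\ \mathbb ER_1,\ \mathbb ER_2\big),\qquad\text{with }\mathbb ER_i\in[0,c]. \tag{7}$$

So $\bar F_n$ satisfies (a) with $r=\operatorname{Cov}(R_1,R_2)$.

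At $t=0$ the Gibbs measure is a product, and $(X,U,x)$ is independent of $(Y,V,y)$. Hence $\mathbb E[R_1R_2]=\mathbb ER_1\,\mathbb ER_2$, and $\mathbb ER_i$ depends only on $h_i$. So $\bar F_n$ satisfies (b).

For the same reason, $\bar F_n(0,h)=\bar F_n(0,h_1,0)+\bar F_n(0,0,h_2)$. In the limit, $\psi(h)=\psi_1(h_1)+\psi_2(h_2)$, where each $\psi_i$ is convex, nondecreasing and $c$-Lipschitz.

## 4. The planes of the Hopf formula, and proof of (ii)

Define $f$ by (3), and let $\psi_i^*(q)=\sup_{\kappa\ge0}\{q\kappa-\psi_i(\kappa)\}$. This function is lower semicontinuous, finite at $0$, and infinite for $q>c$. Therefore

$$f=\max_{z\in[0,c]^2}\ell_z,\qquad \ell_z(t,h)=tz_1z_2+z\cdot h-\psi_1^*(z_1)-\psi_2^*(z_2). \tag{8}$$

At any point, a maximizing $\ell_z$ is a supporting plane. So $f$ satisfies (a) with $r=0$.

By definition, $\ell_z(0,\cdot)\le\psi$ for every $z$. If $p_i$ is the right derivative of $\psi_i$ at $k_i$, convexity gives $\ell_p(0,k)=\psi(k)$. So $f(0,\cdot)=\psi$, and $f$ satisfies (b).

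**Proof of (ii).** Lemma 1 with $(u,v)=(f,\bar F_n)$ gives the lower bound. With $(u,v)=(\bar F_n,f)$ it gives the upper bound. In both cases $k\in[0,(1+c)M]^2$. ∎

## 5. Overlap concentration, and proof of (iii)

**Lemma 3.** *For $M\ge1$ and $t,h_2\in[0,M]$, we have $\int_0^M\operatorname{Var}R_1\,dh_1\le C\varepsilon_M$. The same holds with the indices $1$ and $2$ exchanged.*

*Proof.* Write $R=R_1$, $F=F_n$, $K=K_M$ and $s=\sqrt{2h_1}$. Primes denote derivatives in $h_1$. The noise corresponding to the sample $x$ is $\tilde U=U+s(X-x)$. By (5),

$$H'=NR+\frac{\tilde U\cdot x}{s},\qquad H''=-\frac{U\cdot x}{s^3}=-\frac{\tilde U\cdot x}{s^3}+\frac{NR-|x|^2}{s^2}. \tag{9}$$

Also $NF'=\langle H'\rangle$ and $NF''=\langle H';H'\rangle+\langle H''\rangle$.

*Step 1: from $R$ to $F'$.* By (4), $\tilde U\cdot x$ has the law of $U\cdot X$. It is therefore centered, with variance $\mathbb E|X|^2=\mathbb E|x|^2\le m$. By (4) and Gaussian integration by parts in $U$,

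$$\mathbb E[R\,\tilde U\cdot x]=\mathbb E[\langle R\rangle\,U\cdot X]=sN\,\mathbb E\langle R;R\rangle\ge0 .$$

So (9) gives $\operatorname{Var}H'\ge N^2\operatorname{Var}R+\mathbb E|X|^2/s^2$. Since $\mathbb ER\ge0$, it also gives $\mathbb EH''\ge-\mathbb E|X|^2/s^2$. Add these two inequalities and use the law of total variance:

$$\operatorname{Var}R\le\frac{\operatorname{Var}H'+\mathbb EH''}{N^2}=\operatorname{Var}F'+\frac{\bar F''}N . \tag{10}$$

*Step 2: from $F'$ to $F$.* Let $\eta=\min\{1,K+1/m\}$. For $h_1\ge\eta$, we have $\|\tilde U\cdot x\|_2\le\sqrt m\le sm$. We always have $\|U\cdot x\|_2\le m$, because $|x|\le\sqrt m$. Thus, for $h_1\ge\eta$, (9) gives

$$\|F'\|_2\le2c,\qquad \|(F'')_-\|_2\le\|H''\|_2/N\le c\min\{3s^{-2},s^{-3}\},$$

where $(\cdot)_-$ denotes the negative part. Integrate by parts in $h_1$, then use $|F''|=F''+2(F'')_-$ and the Cauchy–Schwarz inequality:

$$
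\begin{aligned}
\int_\eta^M\operatorname{Var}F'&=\mathbb E\int_\eta^MF'\,(F-\bar F)'\\
&\le\mathbb E\Big[\sup_{[\eta,M]}|F-\bar F|\,\Big(|F'(\eta)|+|F'(M)|+\int_\eta^M|F''|\Big)\Big]\\
&\le2K\Big(\|F'(\eta)\|_2+\|F'(M)\|_2+\int_\eta^M\|(F'')_-\|_2\Big)\\
&\le cK\big(10+3\log(1/\eta)\big).
\end{aligned}
$$

The last line uses the bound $3s^{-2}$ on $[\eta,1]$ and the bound $s^{-3}$ on $[1,M]$.

Finally, $\int_\eta^M\bar F''\le c$ by (7), and $\int_0^\eta\operatorname{Var}R\le c^2(K+1/m)$. We have $\log(1/\eta)\le\log_+(1/K)$, and both $m$ and $N$ are comparable to $n$. So (10) gives the claim. The proof for $R_2$ is the same. ∎

**Proof of (iii).** By (ii), on $[0,M]^3$ we have

$$|\bar F_n-f|\le L_{(1+c)M}+\tfrac M2\big(\operatorname{Var}R_1+\operatorname{Var}R_2\big).$$

Integrate over $h\in[0,M]^2$ and apply Lemma 3. ∎

## 6. Proof of (i)

**Existence.** We have seen that $f(0,\cdot)=\psi$. By (8), $f$ is Lipschitz, convex and nondecreasing. At an interior point of differentiability, its gradient is the slope $(z_1z_2,z)$ of a maximizing plane. So the equation holds almost everywhere.

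Convexity gives (2) for $i=j$. For $i\ne j$, let $z$ and $z'$ be maximizers in (8) at $(t,h+\lambda e_1)$ and $(t,h+\lambda e_2)$. Let $z^+$ and $z^-$ be their coordinatewise maximum and minimum. Then

$$
\begin{aligned}
&\ell_{z^+}(t,h+\lambda e_1+\lambda e_2)+\ell_{z^-}(t,h)-\ell_z(t,h+\lambda e_1)-\ell_{z'}(t,h+\lambda e_2)\\
&\qquad=\lambda(z_1^+-z_1)+\lambda(z_2^+-z_2')+t\big(z_1^+z_2^++z_1^-z_2^--z_1z_2-z_1'z_2'\big).
\end{aligned}
$$

All three terms are nonnegative, the last by the rearrangement inequality. Since $f\ge\ell_{z^\pm}$, this proves (2).

**Uniqueness.** Let $f,g$ be any two weak solutions, with $h$-derivatives bounded by $\Lambda>0$. By continuity and (2) with $i=j$, both are convex in each $h_i$. So the right derivatives $a=\partial_2f$ and $b=\partial_1g$ exist everywhere and lie in $[0,\Lambda]$.

The function $a$ is nondecreasing in $h_1$. To see this, take (2) with $i\ne j$ and $\lambda=\delta/q$, sum it over $q$ steps from $h$ to $h+\delta e_1$, divide by $\lambda$, and let $q\to\infty$. Likewise, $b$ is nondecreasing in $h_2$.

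The Lipschitz function $w=(g-f)_+$ satisfies

$$\partial_tw=a\,\partial_1w+b\,\partial_2w\qquad\text{almost everywhere.}$$

Fix $\rho>0$. For $0\le t<\rho/\Lambda$, put $l=\rho-\Lambda t$ and $J(t)=\int_{[0,l]^2}w(t,h)\,dh$. Each set $\{h_1\in[0,l]:a>\theta\}$ is either empty or an interval ending at $l$. Since $w\ge0$,

$$\int_0^l a\,\partial_1w\,dh_1=\int_0^\Lambda\!\int_{\{a>\theta\}}\partial_1w\,dh_1\,d\theta\le\Lambda\,w(t,l,h_2).$$

The analogous bound holds for $b\,\partial_2w$. Hence, for almost every $t$,

$$J'(t)=\int_{[0,l]^2}\partial_tw\,dh-\Lambda\int_0^l\big(w(t,l,\kappa)+w(t,\kappa,l)\big)\,d\kappa\le0 . \tag{11}$$

The function $J$ is Lipschitz and nonnegative with $J(0)=0$, so it vanishes. As $\rho$ is arbitrary, $g\le f$. By symmetry, $g=f$. This completes the proof of the theorem. ∎

## 7. Remarks

These remarks are not needed for the theorem.

**Exact inequalities.** Section 4 also applies with $\bar F_n(0,\cdot)$ in place of $\psi$. So, at every size, $\bar F_n$ is at least the Hopf formula built from its own initial value. Lemma 1 with $u=v=\bar F_n$ also gives $\operatorname{Cov}(R_1,R_2)\ge0$.

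**Rates.** For i.i.d. and spherical priors, [C, Lemma 6.1] gives $K_M=O(\sqrt{\log n/n})$ at fixed $M$. Part (iii) therefore improves the term $(\log n/n)^{1/3}$ in Chen's rates to $n^{-1/2}(\log n)^{3/2}$.

**Dependent priors.** Chen also gives the $L^1$ bound for dependent $X,Y$, assuming that (1) has a weak solution $f$ [C, Theorem 5.1]. Hypothesis (b) can then fail. However, Lemmas 2 and 3 do not use independence, so we can recover this variant by his route.

By (6) and (7), $g=\bar F_n$ has all the properties used to derive (11), except that it solves the equation with error $\operatorname{Cov}(R_1,R_2)$. Take $\rho=(1+\Lambda)M$. For either choice $w=(\bar F_n-f)_\pm$ and almost every $t\le M$, Lemma 3 gives

$$J'(t)\le\int_{[0,\rho]^2}|\operatorname{Cov}(R_1,R_2)|\,dh\le C\rho\,\varepsilon_\rho .$$

So the left-hand side of (iii) is at most $C\rho^2(L_\rho+\varepsilon_\rho)$. One may take $\Lambda=\max(c,\operatorname{Lip}\psi)$, because (11) applied to $g(t,h)=f(t,h+\lambda e_i)-\lambda\operatorname{Lip}\psi$ shows that $\partial_if\le\operatorname{Lip}\psi$.
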